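\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\D{\Delta}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\epsilon}

\begin{document}

\title[Sobolev estimates for a two-sided fold]{Paired Lagrangian operators with a two-sided fold:\\ a short proof of the Sobolev estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^2$-Sobolev estimates of Felea, Greenleaf and Pramanik for the classes $I^{p,l}(\D,C)$, where $C$ is a two-sided fold meeting the diagonal along its fold surface. One phase function with a cubic term serves for the cubic model and for both seismic geometries. At frequency $\lambda$ we cut the kernel at distance $\lambda^{-1/3}$ from the diagonal. The inner part is bounded by Plancherel's theorem, and the outer parts by one $TT^*$ computation. The proof applies to every such $C$ whose fold surface is nonradial.
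\end{abstract}

\maketitle

\section{Introduction}

The operators studied here have a pseudodifferential part and a Fourier integral part, and the latter degenerates exactly where the two meet. Their Sobolev regularity was determined by Felea, Greenleaf and Pramanik \cite{FGP} for three geometries. We recall these geometries, and then explain how the classical treatment of the simplest example extends to all of them.

\subsection{The cubic model}
Let $\D$ be the diagonal relation, and let $C_0$ be the twisted conormal bundle of $\{x_2-y_2=(x_1-y_1)^3\}\subset\R^2\times\R^2$. The operator
\[
f\mapsto\int f(x_1-t,x_2-t^3)\,k(t)\,dt
\]
belongs to the paired Lagrangian class $I^{-\frac12,l}(\D,C_0)$ if $k(t)=|t|^{-l-\frac12}$ with $|l|<\frac12$, or if $k(t)=p.v.\,1/t$ and $l=\frac12$. Its multiplier is classically estimated by cutting the integral at $|t|=|\xi_2|^{-1/3}$ (cf.\ \cite{SW}). Below this scale the cubic does not oscillate, and above it van der Corput's lemma gives a geometric series.

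The relation $C=C_0$ has the following properties.
\begin{enumerate}[(i)]
\item $C$ and $\D$ meet cleanly in codimension one. Thus $\D\cap C=\{(\gamma,\gamma):\gamma\in\Sigma\}$ for a conic hypersurface $\Sigma$.
\item Both projections $\pi_L,\pi_R$ of $C$ have at most Whitney fold singularities.
\item The critical set of these projections is $\D\cap C$.
\item $\Sigma$ is \emph{nonradial}: the Hamilton field of a defining function of $\Sigma$ is not a multiple of $\xi\cdot\p_\xi$ at any point of $\Sigma$.
\end{enumerate}
Property (iv) holds because $\Sigma=\{\xi_1=0\}$.

\subsection{Seismic imaging with fold caustics}\label{ss-seismic}
Two further relations satisfying (i)--(iii) come from the normal operators of linearized seismic imaging. Both satisfy (iv) as well.

The relation $C_1$ arises from the single source problem and, more generally, from any folding canonical relation in the sense of Melrose and Taylor \cite{MT,No,Fe}. Up to the coefficient of the cubic, it is microlocally conjugate to $C_0\times\D_{T^*\R^{n-2}}$ (see \cite[\S7.1]{FGP}). Property (iv) is invariant under conjugation, so it holds for $C_1$.

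The relation $C_2$ arises from the marine problem. By \cite{FG} it is parametrized, in suitable canonical coordinates, by
\[
(x-y)\cdot\xi+\frac{\rho}{\xi_1}\Bigl(\xi_n-\frac{(x_n+y_n)^2}{4}\,\xi_1-P\Bigr),
\]
where $P$ vanishes to second order on $\{x_n=y_n\}$, and it meets $\D$ at $\rho=0$. Hence $\Sigma=\{\xi_n=x_n^2\xi_1\}$. The Hamilton field has a nonzero $\p_{x_n}$ component, so (iv) holds.

\subsection{Objectives and scope}
The proof in \cite{FGP}, which is the only earlier one we know of, uses a two-index dyadic decomposition of the phase variables. One part of the operator is estimated by the Melrose--Taylor theorem for symbols of type $(1-\delta,\delta)$. The remaining parts are shown to be almost orthogonal, by one argument for $C_0$ and a much longer one for $C_2$.

We decompose instead in the spatial variable $t$, as one does for the multiplier above. The pieces are then summed by the triangle inequality at each frequency, even at the endpoint $l=\frac12$. The proof does not use the Melrose--Taylor estimate, stationary phase expansions, or the Cotlar--Stein lemma. It also treats the three geometries together.

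\subsection{Main result}
Let $Y$ be a manifold of dimension $n$.

\begin{theorem}\label{thm-main}
Let $C\subset(T^*Y\setminus0)\times(T^*Y\setminus0)$ be a canonical relation satisfying {\rm(i)--(iv)}, for instance $C_0$, $C_1$ or $C_2$. For all $p,l,s\in\R$, every $A\in I^{p,l}(\D,C)$ is continuous from $H^s_{\rm comp}$ to $H^{s-r}_{\rm loc}$, where
\begin{equation}\label{r}
r=\begin{cases}
p+\frac16, & l<-\frac12,\\
p+\frac16+\e, & l=-\frac12\quad(\e>0\text{ arbitrary}),\\
p+\frac{l+1}3, & -\frac12<l<\frac12,\\
p+l, & l\ge\frac12.
\end{cases}
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}[1.]
\item For $C_0,C_1,C_2$ this is \cite[Thm.~1.1]{FGP}. The sharpness of \eqref{r} is shown in \cite[\S3]{FGP}. Related estimates for fractional Radon transforms are in \cite{Cu1,SeW,Gr,Str}.
\item The ingredients of the proof are classical. Cutting a kernel where its phase begins to oscillate is the method of Phong and Stein \cite{PS1} and Ricci and Stein \cite{RS} for oscillatory singular integrals. The bound $(\lambda\tau)^{-1/2}$ at distance $\tau$ from a two-sided fold goes back to \cite{PS2,Cu2,GS}. We prove the case we need directly, by H\"ormander's $TT^*$ method \cite{Ho1}. Lemma \ref{lem-nf} is a weak normal form in the spirit of \cite{GrU,FG}. The scale $\lambda^{-1/3}$ is dual to the frequency scale $\lambda^{1/3}$ used in \cite{FGP}.
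\end{enumerate}

\subsection{Layout of the paper}
In \S\ref{sec-back} we recall the definitions and find a phase function for the pair. The estimates at a fixed frequency are in \S\ref{sec-decomp}, and Thm.~\ref{thm-main} is deduced in \S\ref{sec-proof}. The final \S\ref{sec-conv}, which the proof does not use, compares two conventions for the classes $I^{p,l}$.

\section{Background}\label{sec-back}

\subsection{Preliminaries}
We write $x=(x',x_n)$ and $\la\xi\ra=(1+|\xi|^2)^{1/2}$. An unmarked norm is the $L^2$ norm or the $L^2$ operator norm. Fix $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Put $\beta(u)=\chi(u/2)-\chi(u)$, which is supported in $\{\frac12\le|u|\le2\}$.

We use three standard facts \cite[Chs.~21, 25]{Ho2}. First, a Fourier integral operator (FIO) of order $m$ associated with a local canonical graph maps $H^s_{\rm comp}$ to $H^{s-m}_{\rm loc}$. Second, each homogeneous canonical transformation is microlocally quantized by an invertible FIO of order zero. Third, by the homogeneous Darboux theorem, a nonradial conic hypersurface is locally $\{\xi_n=0\}$ in suitable homogeneous canonical coordinates.

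\subsection{Paired Lagrangian spaces}\label{ss-ipl}
A function $\phi(x,y;\theta;\sigma)$, homogeneous of degree one in $(\theta,\sigma)\in(\R^N\setminus0)\times\R$, is a \emph{multiphase function for} $(C,\D)$ if $\phi|_{\sigma=0}$ is a nondegenerate phase function for $C$, while $\phi$, with phase variables $(\theta,\sigma)$, is one for $\D$. The class $S^{\tilde p,\tilde l}$ consists of the amplitudes satisfying, locally uniformly in $(x,y)$,
\[
|\p_{x,y}^{\alpha'}\p_\theta^\alpha\p_\sigma^m a|\lesssim\la\theta,\sigma\ra^{\tilde p-|\alpha|}\la\sigma\ra^{\tilde l-m}.
\]

\begin{definition}\label{def-ipl}
$I^{p,l}(\D,C)$ consists of the locally finite sums of elements of $\Psi^{p+l}$, elements of $I^p(C)$, and operators with kernels
\begin{equation}\label{kernel}
\int e^{i\phi(x,y;\theta;\sigma)}a(x,y;\theta;\sigma)\,d\theta\,d\sigma,\qquad a\in S^{p+\frac{n-N}2,\,l-\frac12},
\end{equation}
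where $\phi$ is a multiphase function for $(C,\D)$ and $|\sigma|\lesssim|\theta|$ on the support of $a$.
\end{definition}

The kernels \eqref{kernel} are those of Guillemin and Uhlmann \cite{GU}, and this is the form in which the operators are estimated in \cite{FGP}; see \S2.3 there, and \S\ref{sec-conv} below. We need the following basic properties of the class \cite{MU,GU,Me}; see also \cite[\S3]{FG}. Let $A\in I^{p,l}(\D,C)$.
\begin{enumerate}[(A)]
\item If $WF'(A)$ misses $\D\cap C$, then $A\in\Psi^{p+l}+I^p(C\setminus\D)$.
\item If $F,G$ are properly supported FIOs of orders $m,m'$, associated with a canonical transformation $\kappa$ and its inverse, then $FAG\in I^{p+m+m',l}(\D,\kappa\circ C\circ\kappa^{-1})$.
\item Any one multiphase function suffices microlocally. That is, let $\phi$ be a multiphase function near $c\in\D\cap C$, and let $\Gamma$ be a conic neighborhood of the corresponding point $(x,y;\theta;0)$. If $WF'(A)$ is close enough to the ray through $c$, then $A$ is the sum of an element of $\Psi^{p+l}$, an element of $I^p(C)$ microlocalized near $c$, and an operator \eqref{kernel} with phase $\phi$ and amplitude supported in $\Gamma$.
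\end{enumerate}

\subsection{Oscillatory integral representation}
From now on $t=x_n-y_n$.

\begin{lemma}\label{lem-nf}
Let $C$ satisfy {\rm(i)--(iv)}, and let $\gamma_0\in\Sigma$. Choose homogeneous canonical coordinates in which $\Sigma=\{\xi_n=0\}$ and $\gamma_0=(0;\theta_0,0)$. Then near $(\gamma_0,\gamma_0)$ the pair $(C,\D)$ has a multiphase function
\begin{equation}\label{phi}
\phi=(x'-y')\cdot\theta+t\sigma+t^3g(x,t,\theta),\qquad\theta\in\R^{n-1}\setminus0,
\end{equation}
where $g$ is real, smooth, homogeneous of degree one in $\theta$, and $g(0,0,\theta_0)\ne0$.
\end{lemma}

\begin{proof}
Denote points of $C$ by $(x,\xi;y,\eta)$, and let $c\in\D\cap C$. The space $T_cC$ contains $V=\{(w,w):w\in T\Sigma\}$. By (iii) it also contains a nonzero vector $(v,0)$. Since $T_cC$ is Lagrangian, $v$ is symplectically orthogonal to $T\Sigma$, and so is a multiple of $\p_{x_n}$. Counting dimensions,
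\[
T_cC=V\oplus\R\,(\p_{x_n},0).
\]
It follows that $x$, $t$ and $\theta:=\eta'$ are local coordinates on $C$, that $\D\cap C=\{t=0\}$, and that $d\eta_n=0$ on $T_cC$.

Consider the function $R(x,t,\theta)=(y'-x')\cdot\theta$ on $C$. Because $\xi\cdot dx=\eta\cdot dy$ on a conic canonical relation,
\[
dR=(\xi-\eta)\cdot dx+\eta_n\,dt+(y'-x')\cdot d\theta .
\]
This says that the phase $(x'-y')\cdot\theta+R$ parametrizes $C$. On $\{t=0\}$ we have $R=0$, $\p_tR=\eta_n=0$ and $\p_t^2R=\p_t\eta_n=0$. Hence $R=t^3g$ with $g$ smooth.

The right projection is now
\[
\pi_R(x,t,\theta)=\bigl(x'+t^3\p_\theta g,\ x_n-t;\ \theta,\ 3t^2g+t^3\p_tg\bigr),
\]
and its Jacobian is $\pm6tg+O(t^2)$. At a fold the Jacobian vanishes simply, so $g\ne0$ on $\{t=0\}$.

Finally, $\p_\sigma\phi=t$ and $\p_\theta\phi=x'-y'+O(t^3)$. So $\phi$ is nondegenerate in $(\theta,\sigma)$, with critical set $\{x=y\}$. There $d_x\phi=-d_y\phi=(\theta,\sigma)$, and thus $\phi$ parametrizes $\D$.
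\end{proof}

\subsection{A technical tool: nonstationary phase}
Let $h$ be real, let $\mu\ge0$, and let $w\in C_0^\infty(\R^n)$. Suppose that on the support of $w$ we have $|\nabla h|\gtrsim\mu$, and $|\p^\alpha h|\lesssim\mu$, $|\p^\alpha w|\lesssim1$ for all $\alpha$. Then
\begin{equation}\label{nsp}
\Bigl|\int e^{ih}w\Bigr|\lesssim(1+\mu)^{-n-1}\,|{\rm supp}\,w|.
\end{equation}
This is trivial for $\mu\le1$. For $\mu>1$, integrate by parts $n+1$ times with $|\nabla h|^{-2}\nabla h\cdot\nabla$.

\section{Decomposition by distance to the diagonal}\label{sec-decomp}

\subsection{Components of the operator}
Let $\phi$ be as in \eqref{phi}, with $|\theta_0|=1$, and put
\[
U=\bigl\{(x,t,\theta):\ |x|\le\e_0,\ |t|\le\e_0,\ \bigl|\theta/|\theta|-\theta_0\bigr|\le\e_0\bigr\}.
\]
The number $\e_0$ depends only on $g$. It is small enough that $g$ has one sign and $|g|\gtrsim|\theta|$ on $U$, and it will be decreased in Lemma \ref{lem-far}.

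In this section the amplitude $a=a(x,t;\theta;\sigma)$ is smooth and independent of $y'$. It is supported where $(x,t,\theta)\in U$ and $|\theta|\ge\max(1,|\sigma|)$, and it satisfies
\begin{equation}\label{amp}
|\p_{x,t}^{\alpha'}\p_\theta^\alpha(\sigma\p_\sigma)^m a|\lesssim|\theta|^{p+\frac12-|\alpha|}\la\sigma\ra^{l-\frac12}
\end{equation}
for all $\alpha',\alpha,m$. Let $B$ be the operator with kernel \eqref{kernel}. If $\tilde f$ is the Fourier transform in $y'$ of a Schwartz function $f$, then
\[
Bf(x)=\int e^{i(x'\cdot\theta+t\sigma+t^3g)}\,a(x,t;\theta;\sigma)\,\tilde f(\theta,x_n-t)\,dt\,d\theta\,d\sigma .
\]

For $\lambda=1,2,4,\dots$ let $B_\lambda$ have amplitude $a_\lambda=\beta(|\theta|/\lambda)\,a$, so that $B=\sum B_\lambda$. Set $\delta=\lambda^{-1/3}$ and write
\[
B_\lambda=B_\lambda^0+\sum_{\tau=\delta,2\delta,4\delta,\dots}B_\lambda^\tau ,
\]
where $B^0_\lambda$ has amplitude $\chi(t/\delta)a_\lambda$ and $B_\lambda^\tau$ has amplitude $\beta(t/\tau)a_\lambda$. The bounds below are uniform in $\lambda$ and $\tau$, and depend linearly on finitely many of the constants in \eqref{amp}. They are expressed through the single quantity
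\[
M(\lambda)=\lambda^{p+\frac16}\sup_{\nu\in\R}\int_{|\sigma|\le2\lambda}\la\sigma\ra^{l-\frac12}\la\delta(\sigma-\nu)\ra^{-2}\,d\sigma ,
\]
which accounts for all four cases of the theorem.

\begin{lemma}\label{lem-M}
$M(\lambda)\lesssim\lambda^r$, with $r$ as in \eqref{r}.
\end{lemma}

\begin{proof}
Cut the line into intervals of length $\lambda^{1/3}$. The suprema of $\la\delta(\sigma-\nu)\ra^{-2}$ over these intervals have bounded sum. So it suffices to bound $\int_I\la\sigma\ra^{l-\frac12}d\sigma$ for intervals $I\subset[-2\lambda,2\lambda]$ of length at most $\lambda^{1/3}$. In the four cases of \eqref{r} this is at most a constant times
\[
1,\qquad\log(2\lambda),\qquad\lambda^{\frac13(l+\frac12)},\qquad\lambda^{\frac13+l-\frac12},
\]
respectively. Multiplying by $\lambda^{p+\frac16}$ gives the claim.
\end{proof}

\subsection{Bounds for $B_\lambda^0$}

\begin{lemma}\label{lem-near}
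$\|B^0_\lambda\|\lesssim M(\lambda)$.
\end{lemma}

\begin{proof}
Write $\xi=(\theta,\xi_n)$, apply Fourier inversion in the last variable of $\tilde f$, and substitute $t=\delta u$. Since $\delta^3=1/\lambda$, we get $B_\lambda^0f(x)=\frac1{2\pi}\int e^{ix\cdot\xi}b(x,\xi)\hat f(\xi)\,d\xi$ with
\[
b(x,\xi)=\delta\iint e^{iu\delta(\sigma-\xi_n)}\Bigl[\chi(u)\,e^{iu^3g(x,\delta u,\theta/\lambda)}\,a_\lambda(x,\delta u;\theta;\sigma)\Bigr]\,du\,d\sigma .
\]
The bracket and all its derivatives in $(x,u)$ are $O(\lambda^{p+\frac12}\la\sigma\ra^{l-\frac12})$. Integrating by parts with $1-\p_u^2$ gains the factor $\la\delta(\sigma-\xi_n)\ra^{-2}$. Hence $|\p_x^\alpha b|\lesssim M(\lambda)$ for every $\alpha$.

As $b$ is supported in $|x|\le\e_0$, we can write $b(x,\xi)=\int e^{ix\cdot\zeta}b_\zeta(\xi)\,d\zeta$ with $|b_\zeta(\xi)|\lesssim M(\lambda)\la\zeta\ra^{-n-1}$. Now apply Plancherel's theorem to each multiplier $b_\zeta$ and integrate in $\zeta$.
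\end{proof}

\subsection{Bounds for $B_\lambda^\tau$}

\begin{lemma}\label{lem-far}
If $\e_0$ is small enough, then $\|B_\lambda^\tau\|\lesssim(\delta/\tau)^{1/2}M(\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $\tau\le2\e_0$, since otherwise $B_\lambda^\tau=0$.

{\bf Step 1.} We integrate out $\sigma$. Let $k(x,t,\theta)=\int e^{it\sigma}a_\lambda\,d\sigma$. We claim that
\begin{equation}\label{k}
|(t\p_t)^m(\lambda\p_\theta)^\alpha k|\lesssim\lambda^{\frac13}M(\lambda)\qquad\text{for }|t|\ge\delta/2.
\end{equation}
Applying $t\p_t$ or $\lambda\p_\theta$ to $k$ replaces $a_\lambda$ by $t\p_ta_\lambda-\p_\sigma(\sigma a_\lambda)$ or by $\lambda\p_\theta a_\lambda$. These again satisfy \eqref{amp}, so it is enough to bound $k$ itself. Integrating by parts with
\begin{equation}\label{ibp}
e^{it\sigma}=(1+t^2\sigma^2)^{-1}(1-\sigma^2\p_\sigma^2)e^{it\sigma}
\end{equation}
gives $|k|\lesssim\lambda^{p+\frac12}\int_{|\sigma|\le2\lambda}\la\sigma\ra^{l-\frac12}\la t\sigma\ra^{-2}d\sigma$, and \eqref{k} follows.

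Treat $t>0$ and $t<0$ separately; the two cases are alike, and we take $t>0$. Put $G(x,y_n,\theta)=t^3g(x,t,\theta)$ and $X=(X',X_n)=(\lambda\nabla_\theta,\tau\p_{y_n})$. By \eqref{k}, this half of $B_\lambda^\tau f$ equals $\lambda^{\frac13}M(\lambda)\,T\tilde f$, where
\[
TF(x)=\iint e^{i(x'\cdot\theta+G)}\,w(x,y_n,\theta)\,F(\theta,y_n)\,d\theta\,dy_n .
\]
Here $|X^\alpha w|\lesssim1$ for all $\alpha$, and $w$ is supported in
\[
\Omega=\{(x,y_n,\theta):\ (x,t,\theta)\in U,\ \ \lambda/2\le|\theta|\le2\lambda,\ \ \tau/2\le t\le2\tau\}.
\]
Since $\lambda^{\frac13}(\lambda\tau)^{-\frac12}=(\delta/\tau)^{\frac12}$, it remains to prove that $\|TT^*\|\lesssim(\lambda\tau)^{-1}$.

{\bf Step 2.} The kernel of $TT^*$ is
\[
K(x,z)=\iint e^{ih}\,w(x,y_n,\theta)\,\overline{w(z,y_n,\theta)}\,d\theta\,dy_n ,
\]
with $h=(x'-z')\cdot\theta+G(x,y_n,\theta)-G(z,y_n,\theta)$. On $\Omega$ we have, for all $\alpha$,
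\[
|X^\alpha\nabla_{x'}G|\lesssim\lambda\tau^3,\qquad|X^\alpha\p_{x_n}G|\lesssim\lambda\tau^2,\qquad X_n\p_{x_n}G=-6\tau tg+O(\lambda\tau^3).
\]
For small $\e_0$ the last quantity has one sign and modulus $\gtrsim\lambda\tau^2$.

For fixed $(y_n,\theta)$ the set $\Omega$ is convex in $x$, so we may integrate these estimates along the segment from $z$ to $x$. Put $d_1=\lambda|x'-z'|$ and $d_2=\lambda\tau^2|x_n-z_n|$. On the support of the integrand we obtain $|X^\alpha h|\lesssim d_1+d_2$ and
\[
|X'h|\ge d_1-L(\tau^3d_1+d_2),\qquad|X_nh|\ge L^{-1}d_2-L\tau^3d_1,
\]
where $L\ge1$ depends only on $g$. If $\e_0$, and hence $\tau$, is small enough, then
\[
|X'h|+2L^2|X_nh|\ge\tfrac12d_1+d_2 .
\]
Applying \eqref{nsp} in the variables $(\theta/\lambda,\,y_n/\tau)$ yields
\[
|K(x,z)|\lesssim\lambda^{n-1}\tau\,\bigl(1+\lambda|x'-z'|+\lambda\tau^2|x_n-z_n|\bigr)^{-n-1}.
\]
The integral of the right side in $x$, or in $z$, is a constant times $\tau/(\lambda\tau^2)=(\lambda\tau)^{-1}$. Schur's test completes the proof.
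\end{proof}

\begin{corollary}\label{cor}
$\|B_\lambda f\|\lesssim\lambda^r\|f\|$ and $\|B_\lambda f\|_{H^1}\lesssim\lambda^{r+1}\|f\|$.
\end{corollary}

\begin{proof}
The first bound follows from the three lemmas, since $\sum_\tau(\delta/\tau)^{1/2}$ is a geometric series. For the second, differentiate the kernel of $B$ in $x_j$. This replaces $a$ by $i(\p_{x_j}\phi)a+\p_{x_j}[a(x,x_n-y_n;\theta;\sigma)]$, which is independent of $y'$ and satisfies \eqref{amp} with $p+1$ in place of $p$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

The difference $r-p$ does not depend on $p$. By (B) we may therefore compose $A$ with elliptic pseudodifferential operators and assume that $r=0$ and $s=\frac12$. We may also assume that the kernel of $A$ has compact support. Since $r\ge\max(p,p+l)$, elements of $\Psi^{p+l}$ are bounded on $H^{1/2}$. By (iii), so are elements of $I^p(C\setminus\D)$.

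Apply a fine pseudodifferential partition of unity on both sides of $A$. By (A), only the terms microlocalized near a point of $\D\cap C$ remain to be treated. Conjugating by an elliptic FIO, we may use the coordinates of Lemma \ref{lem-nf}. By (C), and up to terms already handled, $A$ is then the sum of two operators. The first has the form \eqref{kernel}, with the phase \eqref{phi} and $a\in S^{p+\frac12,l-\frac12}$. The second lies in $I^p(C)$ and has kernel $\int e^{i\phi|_{\sigma=0}}a_0\,d\theta$ with $a_0\in S^{p+\frac12}$. It is also of the form \eqref{kernel}, as one sees by taking
\[
a=a_0\,\chi(\sigma)\Big/\int e^{it\sigma'}\chi(\sigma')\,d\sigma' ;
\]
the denominator does not vanish for small $t$.

So we may assume that $A$ has kernel \eqref{kernel}, with $a$ supported where $(x,t,\theta)\in U$, $|y'|\le1$ and $|\theta|\ge\max(1,|\sigma|)$. Regard $a$ as a function of $(x,t,y';\theta;\sigma)$. Fourier inversion in $y'$ gives $a=\int a_\zeta\,e^{iy'\cdot\zeta}d\zeta$, where each $a_\zeta$ is an amplitude as in \S\ref{sec-decomp}, and the constants in \eqref{amp} decrease rapidly in $\zeta$. Multiplication by $e^{iy'\cdot\zeta}$ has norm $O(\la\zeta\ra^{1/2})$ on $H^{1/2}$. It therefore suffices to bound the operator $B$ of \S\ref{sec-decomp} on $H^{1/2}$.

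For this we use the standard summation for symbols of type $(1,1)$ (cf.\ \cite[Ch.~VII]{St}). Let $f$ be a Schwartz function, and obtain $f_\lambda$ by restricting $\hat f$ to $\{\lambda/2\le|\xi'|\le2\lambda\}$. Then $B_\lambda f=B_\lambda f_\lambda$. By Cor.~\ref{cor} with $r=0$, and with $\lambda,\mu$ dyadic,
\begin{align*}
\|Bf\|_{H^{1/2}}^2&\le2\sum_{\lambda\le\mu}\|B_\lambda f\|_{H^1}\|B_\mu f\|
\lesssim\sum_{\lambda\le\mu}\Bigl(\frac\lambda\mu\Bigr)^{\frac12}\,\lambda^{\frac12}\|f_\lambda\|\;\mu^{\frac12}\|f_\mu\|\\
&\lesssim\sum_\lambda\lambda\|f_\lambda\|^2\lesssim\|f\|_{H^{1/2}}^2 .
\end{align*}
This proves the theorem. \qed

\section{The order of the pair: a counterexample}\label{sec-conv}

In \cite[Def.~2.4]{FGP} the class is first introduced through multiphase functions for $(\D,C)$, in the order opposite to ours, with amplitudes in $S^{p+l+\frac{n-N}2,\,-l-\frac12}$. It is then identified with the class of Def.~\ref{def-ipl} by a symmetry relation, and the estimates are proved for the latter. Call the former class $\tilde I^{p,l}(\D,C)$; properties (A)--(C) hold for it too. We check that the choice of convention does not affect the theorem, except at $l=\frac12$, where Def.~\ref{def-ipl} is needed.

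\begin{proposition}
Thm.~\ref{thm-main} holds for $\tilde I^{p,l}(\D,C)$ if $l\ne\frac12$. It fails for $\tilde I^{-\frac12,\frac12}(\D,C_0)$.
\end{proposition}

\begin{proof}
With $\phi$ as in \eqref{phi}, the function $\phi-\rho\sigma/|\theta|$ parametrizes $\D$ when $\rho=0$, and parametrizes $C$ when $\rho$ is a phase variable. The reductions of \S\ref{sec-proof} thus lead to kernels $\int e^{i\phi}a\,d\theta\,d\sigma$ with
\[
a=\int e^{-i\rho\sigma/|\theta|}\,b(x,y;(\theta,\sigma);\rho)\,d\rho,\qquad b\in S^{p+l,-l-\frac12},
\]
where $|\rho|,|\sigma|\le|\theta|$ on the support of $b$. Applying $\p_{x,y}$, $\sigma\p_\sigma$ or $|\theta|\p_\theta$ to $a$ gives an integral of the same kind, after integration by parts in $\rho$. Repeated use of \eqref{ibp}, now in the variable $\rho$, gives for every $m$
\[
|a|\lesssim|\theta|^{p+l}\int_{|\rho|\le|\theta|}\la\rho\ra^{-l-\frac12}\bigl\la\rho\sigma/|\theta|\bigr\ra^{-m}d\rho .
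\]
For large $m$ this is $O(|\theta|^{p+\frac12}\la\sigma\ra^{l-\frac12})$ if $l<\frac12$, and $O(|\theta|^{p+l})$ if $l>\frac12$. So \eqref{amp} holds with the orders $(p,l)$ in the first case, and with the orders $(p+l-\frac12,\frac12)$ in the second. The value of $r$ is unchanged, and the proof in \S\ref{sec-proof} applies.

For the counterexample, $(x-y)\cdot\xi-\rho\xi_1/\xi_2-\rho^3/\xi_2^2$ is a multiphase function for $(\D,C_0)$. Let $\psi\in S^0$ be supported in $\{\xi_2\ge\max(1,|\xi_1|)\}$ and equal to $1$ at $(0,\lambda)$ for large $\lambda$. Then the Fourier multiplier
\[
\mathfrak m(\xi)=\psi(\xi)\int e^{-i(\rho\xi_1/\xi_2+\rho^3/\xi_2^2)}\,\chi(\rho/\xi_2)\,\la\rho\ra^{-1}d\rho
\]
defines an element of $\tilde I^{-\frac12,\frac12}(\D,C_0)$. At $\xi=(0,\lambda)$ the region $|\rho|\le\lambda^{2/3}$ contributes $\frac43\log\lambda+O(1)$, and the rest is $O(1)$ by one integration by parts. Differentiating under the integral shows that $\nabla\mathfrak m$ is bounded. Hence, for $f\in C_0^\infty(\R^2)$,
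\[
\bigl\|\mathfrak m(D)(e^{i\lambda x_2}f)-\tfrac43(\log\lambda)\,e^{i\lambda x_2}f\bigr\|=O(1),
\]
and $\mathfrak m(D)$ is not continuous from $L^2_{\rm comp}$ to $L^2_{\rm loc}$.
\end{proof}

\end{document}
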